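# CONVEX DOMINATION AND THE MISSING FACTOR IN HOEFFDING BOUNDS FOR MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

We show that a sum $\sum_{k=1}^n f(X_k)$, where $(X_k)$ is a stationary Markov chain and $0\le f\le1$, is dominated in the convex order by the number of visits of a two-state chain with the same mean and spectral parameter. Under an absolute spectral gap this holds for every $n$. Under a one-sided gap it holds for all $n$ beyond a threshold that depends only on the gap and the mean. Neither reversibility nor a finite state space is needed. The resulting tail bounds are within a factor $e$ of the best possible, and they improve the León–Perron bound by a factor of order $n^{-1/2}$.

**0. Introduction.** Let $(X_k)$ be a stationary Markov chain on a measurable space, with transition operator $P$ and invariant law $\pi$. Let $f$ take values in $[0,1]$ and have mean $\mu\in(0,1)$, and put $S_n=\sum_{k=1}^nf(X_k)$. Given $\lambda\in[0,1)$, we consider two conditions, each required of all real $g\in L^2(\pi)$ with mean zero:

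$$\text{(A)}\quad\|Pg\|\le\lambda\|g\|,\qquad\qquad\text{(R)}\quad\langle g,Pg\rangle\le\lambda\|g\|^2 .$$

The absolute gap condition (A) implies the right gap condition (R). For a finite reversible chain, (R) says that the second largest eigenvalue is at most $\lambda$. For reversible chains with nonnegative spectrum, such as lazy chains, the two conditions coincide.

Write $\bar\mu=1-\mu$ and $\bar\lambda=1-\lambda$. Let $(Y_k)$ be the stationary chain on $\{0,1\}$ which keeps its state with probability $\lambda$ and otherwise draws a new one from Bernoulli$(\mu)$. Call its transition matrix $M(\lambda,\mu)$, and let $T_n=Y_1+\dots+Y_n$.

Following work of Gillman (1998), Dinwoodie (1995), Kahale (1997) and Lezaud (1998), León and Perron (2004) proved that finite ergodic reversible chains satisfying (R) obey

$$\mathbb P[S_n\ge n(\mu+\varepsilon)]\le e^{-nI(\mu+\varepsilon)}\le\exp\Big\{-2\frac{1-\lambda}{1+\lambda}n\varepsilon^2\Big\}.\tag{1}$$

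Here $I(x)=\sup_t\{tx-\log\theta(t)\}$, and $\theta(t)$ is the Perron root of $M(\lambda,\mu)\,\mathrm{diag}(1,e^t)$. Later work has widened the scope of such bounds to general state spaces, nonreversible chains and time-dependent functions [see Miasojedow (2014), Rao (2019), Fan, Jiang and Sun (2021) and Kachaiev (2026)].

The exponent $I$ cannot be improved. For independent variables, however, the exponential bound of Hoeffding (1963) is known to miss a polynomial factor [Talagrand (1995)], and Bentkus (2004) showed that the tail is at most $e$ times the binomial tail. The argument of Bentkus needs a comparison of laws in the convex order. León and Perron obtained such a comparison for one special kernel. Their passage from a general chain to that kernel goes through an eigenvalue and retains only the exponential rate. We compare the laws directly.

THEOREM 1. *For each $\lambda\in[0,1)$ and $\mu\in(0,1)$ there is an integer $n_0=n_0(\lambda,\mu)$ with the following property. Suppose that either* (A) *holds and $n\ge1$, or* (R) *holds and $n\ge n_0$. Then for every convex $\Psi:\mathbb R\to\mathbb R$,*

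$$\mathbb E\,\Psi(S_n)\le\mathbb E\,\Psi(T_n),\tag{2}$$

*and for every integer $k$ with $\mathbb E[T_n\mid T_n>0]\le k\le n$,*

$$\mathbb P[S_n\ge k]\le e\,\mathbb P[T_n\ge k].\tag{3}$$

*If the chain is reversible and satisfies* (R), *then* (2) *also holds for all $n\ge1$ when $\Psi(x)=e^{tx}$, $t\in\mathbb R$.*

The chain $(Y_k)$ satisfies (A), so (2) is attained and (3) loses at most the factor $e$. The lower limit for $k$ equals $n\mu/(1-\bar\mu(1-\bar\lambda\mu)^{n-1})$, which is $n\mu+o(1)$.

COROLLARY 1. *Let $0<\varepsilon<\bar\mu$. There are positive constants $c,C$, depending only on $\lambda,\mu,\varepsilon$, such that for all $n\ge1$,*

$$\frac{c}{\sqrt n}\,e^{-nI(\mu+\varepsilon)}\le\sup\mathbb P[S_n\ge n(\mu+\varepsilon)]\le\frac{C}{\sqrt n}\,e^{-nI(\mu+\varepsilon)}.$$

*The supremum is over all chains satisfying* (R) *and all $f$ with values in $[0,1]$ and mean $\mu$.*

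One case is left open. We expect that $n_0=1$ is admissible under (R), but we have not proved this, and we do not compute $n_0$.

Section 1 studies the tail of $T_n$ and derives (3) from (2). Section 2 proves (2) under (A), in a form that allows inhomogeneous chains. Section 3 treats (R), and Section 4 compares the results with earlier ones. Three estimates are proved in the appendices.

**1. The two-state case.** Let $p=\lambda+\bar\lambda\mu$ and $q=\lambda+\bar\lambda\bar\mu$ be the probabilities of staying at $1$ and at $0$. Put $\tau_k=\mathbb P[T_n\ge k]$. Dekking and Kong (2011) showed that the point probabilities of $T_n$ are log-concave on $\{1,\dots,n-1\}$. We need the analogous property of the tail, which includes the atom at $n$. The passage from log-concavity to (3) is that of Pinelis (1999) and Bentkus (2004).

PROPOSITION 1. *For $1\le k\le n$,*

$$\tau_k=\mathbb P[\,Y_1+\mathrm{Bin}(k-1,p)+\mathrm{Bin}(n-k,1-q)\ge k\,],\tag{4}$$

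*where the three variables are independent. The sequence $\tau_1,\dots,\tau_n$ is log-concave, and* (2) *implies* (3).

PROOF. Drive the chain by independent variables $\xi_i\sim\mathrm{Bernoulli}(1-p)$ and $\eta_j\sim\mathrm{Bernoulli}(1-q)$. It switches after its $i$th visit to $1$ when $\xi_i=1$, and after its $j$th visit to $0$ when $\eta_j=1$. The $k$th visit to $1$ is preceded by $1-Y_1+\xi_1+\dots+\xi_{k-1}$ sojourns at $0$. Their total length is at most $n-k$ exactly when $\eta_1+\dots+\eta_{n-k}$ is at least their number. This gives (4).

For $2\le k\le n-1$, let

$$Z=Y_1-1+\sum_{j\le n-k-1}\eta_j-\sum_{i\le k-2}\xi_i,\qquad\psi(j)=\mathbb P[Z+j\ge0].$$

Since $Z$ is a shifted sum of independent Bernoulli variables, $\psi$ is log-concave. By (4),

$$\begin{pmatrix}\tau_{k+1}&\tau_k\\ \tau_k&\tau_{k-1}\end{pmatrix}=L\,\big(\psi(i+j)\big)_{i,j=-1}^{1}\,L^{\top},\qquad L=\begin{pmatrix}1-p&p&0\\0&q&1-q\end{pmatrix}.$$

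The $2\times2$ minors of $L$ are nonnegative and those of the middle matrix are nonpositive. The Cauchy–Binet formula gives $\tau_{k-1}\tau_{k+1}\le\tau_k^2$.

Now fix $k$ as in (3), and choose $\gamma\ge0$ such that $\tau_j\le\tau_ke^{-\gamma(j-k)}$ for all $j\ge1$. Then $\mathbb P[T_n>s]\le\tau_ke^{-\gamma(s-k)}$ for $s\ge0$. If $\gamma k\ge1$, take $y=k-1/\gamma$. By (2),

$$\mathbb P[S_n\ge k]\le\gamma\,\mathbb E(T_n-y)_+\le\gamma\tau_k\int_y^\infty e^{-\gamma(s-k)}ds=e\tau_k .$$

If $\gamma k<1$, then $\mathbb P[S_n\ge k]\le n\mu/k\le\tau_1\le e\tau_k$. □

**2. Absolute spectral gap.** The maximal correlation of two random elements is the supremum of the correlations between square-integrable functions of them. Condition (A) says that consecutive states have maximal correlation at most $\lambda$.

THEOREM 2. *Let $X_1,\dots,X_n$ be any Markov chain in which $X_k$ and $X_{k+1}$ have maximal correlation at most $\lambda_k\in[0,1]$. Let $0\le f_k\le1$ with $\mathbb Ef_k(X_k)=\mu$, and let $w_k\ge0$. Then for every convex $\Psi$,*

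$$\mathbb E\,\Psi\Big(\sum_kw_kf_k(X_k)\Big)\le\mathbb E\,\Psi\Big(\sum_kw_kY_k\Big),$$

*where now $Y_1\sim\mathrm{Bernoulli}(\mu)$ and the $k$th transition of $(Y_k)$ is $M(\lambda_k,\mu)$.*

We first reduce to indicators by the randomization of León and Perron. Attach to $X_k$ an independent uniform variable $\xi_k$, and let $A_k=\{\xi_k\le f_k(X_k)\}$. By the conditional Jensen inequality, replacing $f_k(X_k)$ by $\mathbf 1_{A_k}$ can only increase the left side. The transition operator of the pairs $(X_k,\xi_k)$ agrees with the old one on functions of $X_k$ and annihilates their orthogonal complement. Maximal correlations, (A), (R) and reversibility are therefore preserved. From now on $f_k=\mathbf 1_{A_k}$, and $B_k$ is the complement of $A_k$.

Let $\pi_k$ be the law of $X_k$. Define $P_k:L^2(\pi_k)\to L^2(\pi_{k+1})$ by $P_kg(X_{k+1})=\mathbb E[g(X_k)\mid X_{k+1}]$, and let $\Pi$ replace a function by its mean. Then

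$$P_k=(1-\lambda_k)\Pi+\lambda_k\Gamma_k,\tag{5}$$

where $\Gamma_k$ is a contraction that preserves constants and means. Indeed, take $\Gamma_k=\Pi+(P_k-\Pi)/\lambda_k$, or $\Gamma_k=\Pi$ if $\lambda_k=0$. This splitting is familiar from the theory of expanders [Rozenman and Vadhan (2005)].

The difficulty is that $\Gamma_k$ need not be a Markov operator, so a run of $\Gamma$-steps produces a signed measure. Step 1 bounds such measures in the convex order. Step 2 arranges that this bound is only ever convolved with probability measures.

2.1. *Step* 1. Put $E_k^1=\mathbf 1_{A_k}$, $E_k^0=\mathbf 1_{B_k}$ and $t_k=w_1+\dots+w_k$. For $m\le n$, define a signed measure on $[0,t_m]$ by

$$\nu=\sum_{\epsilon\in\{0,1\}^m}\mathbb E\big[E_m^{\epsilon_m}\Gamma_{m-1}\cdots E_2^{\epsilon_2}\Gamma_1E_1^{\epsilon_1}\big]\,\delta_{\epsilon_1w_1+\dots+\epsilon_mw_m}.\tag{6}$$

LEMMA 1. *For every convex $\Psi$, we have $\int\Psi\,d\nu\le\bar\mu\Psi(0)+\mu\Psi(t_m)$.*

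PROOF. The measure $\nu$ has mass $1$ and mean $\mu t_m$. It therefore suffices to show that $\int(y-s)_+\,\nu(ds)\le\bar\mu y$ for $0\le y\le t_m$.

For real $s$, let $V_0(s)$ be the constant function $\mathbf 1\{s\ge0\}$. With $\Gamma_0$ the identity, define

$$W_k(s)=\Gamma_{k-1}V_{k-1}(s),\qquad V_k(s)=\mathbf 1_{A_k}W_k(s-w_k)+\mathbf 1_{B_k}W_k(s).$$

Then $\mathbb EV_m(s)=\nu((-\infty,s])$. Also $W_k(s)=0$ for $s<0$, and $W_k(s)=1$ for $s\ge t_{k-1}$.

Put $\ell_k=y-t_m+t_k$, so that $\ell_0\le0$ and $\ell_m=y$. Put $M_k(x)=\int_{-\infty}^x\mathbb EV_k(s)\,ds$. We must show that $M_m(y)\le\bar\mu y$. Since $\Gamma_{k-1}$ preserves means,

$$\begin{aligned}M_{k-1}(y)-M_k(y)&=\int_{y-w_k}^y\mathbb E[\mathbf 1_{A_k}W_k(s)]\,ds,\\ M_k(\ell_k)-M_{k-1}(\ell_{k-1})&=\int_{\ell_{k-1}}^{\ell_k}\mathbb E[\mathbf 1_{B_k}W_k(s)]\,ds.\end{aligned}\tag{7}$$

Let $\omega(g)=\mathbb E[g-g^2]$. This functional is additive over functions with disjoint supports, and $\omega(\Gamma_kg)\ge\omega(g)$. Hence the quantities $\mathcal E_k=\int_{\ell_k}^y\omega(V_k(s))\,ds$ satisfy

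$$\mathcal E_k\ge\mathcal E_{k-1}-\int_{y-w_k}^y\omega(\mathbf 1_{A_k}W_k(s))\,ds-\int_{\ell_{k-1}}^{\ell_k}\omega(\mathbf 1_{B_k}W_k(s))\,ds .$$

Both $\mathcal E_0$ and $\mathcal E_m$ vanish. So the sum over $k$ of the two integrals on the right is nonnegative.

The inequalities $x-x^2\le x$ and $x-x^2\le1-x$, together with the known values of $W_k(s)$ for $s<0$ and $s\ge t_{k-1}$, give

$$\begin{aligned}\omega(\mathbf 1_{A_k}W_k(s))&\le\mathbb E[\mathbf 1_{A_k}W_k(s)]-\mu\mathbf 1\{s\ge t_{k-1}\},\\ \omega(\mathbf 1_{B_k}W_k(s))&\le\bar\mu\mathbf 1\{s\ge0\}-\mathbb E[\mathbf 1_{B_k}W_k(s)].\end{aligned}$$

Integrate and sum, using (7) and $\sum_k\min\{w_k,(y-t_{k-1})_+\}=y$. We obtain

$$0\le\big(y-M_m(y)-\mu y\big)+\big(\bar\mu y-M_m(y)\big)=2\big(\bar\mu y-M_m(y)\big).\qquad\square$$

2.2. *Step* 2.

PROOF OF THEOREM 2. For an interval $J$ of indices, let $\mathcal L_J$ and $\mathcal L'_J$ be the laws of $\sum_{k\in J}w_kf_k(X_k)$ and $\sum_{k\in J}w_kY_k$. Both equal $\delta_0$ when $J$ is empty. Let $\nu_J$ be the measure (6) formed with the indices in $J$. Let $\nu'_J$ put mass $\bar\mu$ at $0$ and mass $\mu$ at $\sum_{k\in J}w_k$.

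Formula (6) with $P_k$ in place of $\Gamma_k$ gives the true law. Substitute (5) and expand. Each factor $\Pi$ cuts the product in two, so $\mathcal L_J$ is a weighted sum of the convolutions $\nu_{J_1}*\dots*\nu_{J_d}$ over the partitions of $J$ into consecutive intervals. The weight has a factor $1-\lambda_k$ if there is a cut between $k$ and $k+1$, and a factor $\lambda_k$ otherwise. The same expansion, with $\nu'$ in place of $\nu$, gives $\mathcal L'_J$.

For each partition of $[1,n]$, write

$$\nu'_{J_1}*\dots*\nu'_{J_d}-\nu_{J_1}*\dots*\nu_{J_d}=\sum_{l=1}^d\nu_{J_1}*\dots*\nu_{J_{l-1}}*(\nu'_{J_l}-\nu_{J_l})*\nu'_{J_{l+1}}*\dots*\nu'_{J_d}.$$

Now fix $J_l=[i,j]$, and sum over the partitions of the indices on each side of it. With $\lambda_0=\lambda_n=0$, this yields

$$\mathcal L'_{[1,n]}-\mathcal L_{[1,n]}=\sum_{i\le j}(1-\lambda_{i-1})\lambda_i\cdots\lambda_{j-1}(1-\lambda_j)\;\mathcal L_{[1,i-1]}*(\nu'_{[i,j]}-\nu_{[i,j]})*\mathcal L'_{[j+1,n]}.$$

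The outer factors are probability measures, and an average of translates of $\Psi$ is convex. By Lemma 1, each term has a nonnegative integral against $\Psi$. □

REMARK 1. Consider a stationary, jointly measurable Markov process with a strongly continuous semigroup. If it satisfies a Poincaré inequality with spectral gap $\gamma$, then $\|P_t-\Pi\|\le e^{-\gamma t}$, whether or not it is reversible. Apply Theorem 2 to Riemann sums, which converge in $L^2$. It follows that for every $t$, the integral $\int_0^tf(X_s)\,ds$ is dominated in the convex order by the occupation time of the stationary two-state process with mean $\mu$ and gap $\gamma$.

**3. Right spectral gap.** Assume (R), and let $f=\mathbf 1_A$ and $B=A^c$. In this section and the appendices, $c$ and $C$ denote positive constants that depend only on $\lambda$ and $\mu$ and may change from line to line. The bracket $\langle x,y\rangle=\int xy\,d\pi$ is bilinear.

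Let $Q=\lambda\,\mathrm{Id}+\bar\lambda\Pi$ and $K=Q-P$. Under $Q$, the process $\mathbf 1_A(X_k)$ is the chain $(Y_k)$. Moreover $K1=K^*1=0$, $\|K\|\le2$, and $\langle g,Kg\rangle\ge0$ for all real $g$.

Let $U$ be multiplication by $u$ on $A$ and by $v$ on $B$. For an operator $L$, put $R_L=(1-UL)^{-1}U$. Then

$$F_P(u,v):=\langle1,R_P1\rangle=\sum_{n\ge1}\mathbb E[u^{S_n}v^{n-S_n}].$$

Since $\mathbb ES_n=\mathbb ET_n$, we can write $F_Q-F_P=(u-v)^2G$. The coefficient of $u^av^b$ in $G$ is

$$G_{ab}=\mathbb E(a+1-T_n)_+-\mathbb E(a+1-S_n)_+,\qquad n=a+b+2.\tag{8}$$

Thus (2) holds if $G_{ab}\ge0$ whenever $a+b=n-2$.

Put $N=(1-\lambda u)(1-\lambda v)$ and

$$\Delta=1-pu-qv+\lambda uv=(1-pu)(1-v\beta(u)),\qquad\beta(u)=q+\frac{(1-p)(1-q)u}{1-pu}.$$

Let $\tilde U=U(1-\lambda U)^{-1}$. A direct calculation gives $1-\bar\lambda\langle1,\tilde U1\rangle=\Delta/N$ and $R_Q1=(N/\Delta)\tilde U1$. Up to additive constants, $\tilde U1=(u-v)N^{-1}\mathbf 1_A$.

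We use the resolvent identity $R_{L-K}=R_L-R_L(K-KR_{L-K}K)R_L$ twice. With $L=Q$ it gives

$$G=\frac H{\Delta^2},\qquad H=\langle\mathbf 1_A,(K-KR_PK)\mathbf 1_A\rangle.\tag{9}$$

Next take $L=\lambda\,\mathrm{Id}$, and write $\tilde R=R_{\lambda\mathrm{Id}-K}=(1+\tilde UK)^{-1}\tilde U$. Since $P=(\lambda\,\mathrm{Id}-K)+\bar\lambda\Pi$, the series $\Phi_P:=1+\bar\lambda F_P$ equals $(1-\bar\lambda\langle1,\tilde R1\rangle)^{-1}$. Therefore

$$\Phi_P=\frac N{\Delta+\bar\lambda(u-v)^2h},\qquad\Phi_Q=\frac N\Delta,\qquad G=\frac{h\,\Phi_P}\Delta,\tag{10}$$

where $h=N^{-1}\langle\mathbf 1_A,(K-K\tilde RK)\mathbf 1_A\rangle$. Note that $\Phi_P$ and $1/\Delta$ have nonnegative coefficients.

PROPOSITION 2. *If $P$ is reversible, then $\mathbb Ee^{tS_n}\le\mathbb Ee^{tT_n}$ for all $n$ and all real $t$.*

PROOF. Put $(u,v)=(e^tw,w)$ and $U=wD$. Then $\Delta=(1-\theta w)(1-\theta'w)$, where $\theta=\theta(t)>\theta'\ge0$, and $\theta$ is the norm of $D^{1/2}QD^{1/2}$. The self-adjoint operator $D^{1/2}PD^{1/2}$ is at most $D^{1/2}QD^{1/2}$ as a quadratic form, and it preserves positivity. Its spectrum therefore lies in $[-\theta,\theta]$. Hence

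$$H=H(0)-\int\frac{w}{1-sw}\,\rho(ds)$$

for a positive measure $\rho$ on that interval.

For $0<w<1/\theta$ we have $R_P^{-1}=U^{-1}-Q+K\ge K$, so $H\ge0$. Letting $w\uparrow1/\theta$ shows that $H_*:=H(0)-\int(\theta-s)^{-1}\rho(ds)\ge0$. Now

$$\frac H{(1-\theta w)^2}=\frac{H_*}{(1-\theta w)^2}+\int\frac{\rho(ds)}{(\theta-s)(1-\theta w)(1-sw)}.$$

This has nonnegative coefficients, because $|s|\le\theta$. By (9), so does $G(e^tw,w)$, which proves the claim. □

For general $\Psi$ we use the last formula in (10). Near the point that governs $G_{ab}$, we replace $h$ by an affine function with nonnegative coefficients. This requires three estimates. For $r\ge0$, let

$$\|x\|_r^2=r\|\mathbf 1_Ax\|^2+\|\mathbf 1_Bx\|^2,\qquad\kappa_r=\langle\mathbf 1_A,K\mathbf 1_A\rangle+\|K\mathbf 1_A\|_r^2 .$$

For $r\in[0,1]$, let $v_r=1/\beta(r)$, which lies in $[1,1/q]$. Distances in $\mathbb C^2$ are measured by $|u|+|v|$.

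LEMMA 2. *There is $\eta=\eta(\lambda,\mu)>0$ such that $h$ is analytic in the $2\eta$-neighbourhood $\mathcal N$ of $[0,1]\times[0,1/q]$ and has the following properties.*

(i) *$|h|\le C\kappa_{|u|}$ on $\mathcal N$. At real points of $\mathcal N$ with $0\le u\le1$, we have $h\ge0$ if $v\ge0$, and $h\ge c\kappa_u$ if $v\ge1$.*

(ii) *For each $r\in[0,1]$ there are $\alpha_0,\alpha_1\ge0$, with $\alpha_1=0$ if $r=0$, such that $\alpha_0+\alpha_1r=h(r,v_r)$ and*

$$|h(u,v)-\alpha_0-\alpha_1u|\le C\kappa_r(|u-r|+|v-v_r|)$$

*whenever $|u|\le r$ and $|u-r|+|v-v_r|\le\eta$.*

LEMMA 3. *Let $r\in[0,1]$. The series $\Phi_P$, $H$ and $G$ converge absolutely for $|u|\le r$ and $|v|<v_r$. For $|u|\le r$ and $b\ge2$, the averages of $|\Phi_P|$ and $|H|$ over the circle $|v|=(1-1/b)v_r$ are at most $C\log b$ and $C\kappa_r\log b$, respectively.*

By continuation along rays from the origin, (9) holds throughout this region, and (10) holds on its intersection with $\mathcal N$.

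LEMMA 4. *Let $a/b\le\mu/\bar\mu$, with $b$ sufficiently large. There is $r\in[0,1]$ with $ca\le br\le Ca$ such that*

$$1-Cr\vartheta^2\le|\beta(re^{i\vartheta})|/\beta(r)\le e^{-cr\vartheta^2},\qquad|\vartheta|\le\pi,\tag{11}$$

*and, for $j\in\{0,1\}$ with $j\le a$,*

$$[u^{a-j}]\beta(u)^b\ge c\,r^j\Lambda,\qquad\text{where }\Lambda=\frac{r^{-a}\beta(r)^b}{\sqrt{a+1}}.\tag{12}$$

Brackets denote coefficients, and $0^0=1$.

PROPOSITION 3. *$G_{ab}\ge0$ whenever $a+b$ exceeds a constant depending only on $\lambda$ and $\mu$.*

The definition of $G$ is symmetric in $A$ and $B$, so we may assume that $a/b\le\mu/\bar\mu$. Then $n\le Cb$, and we may take $b$ large. Fix $r$ as in Lemma 4, and write $\kappa=\kappa_r$. From (10),

$$[v^l]\Phi_Q=\frac{1-\lambda u}{1-pu}(\beta-\lambda)\beta^{l-1}\ge(1-\lambda/q)\,\beta^l,\qquad l\ge1,\tag{13}$$

coefficient by coefficient in $u$. The proof has three steps.

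3.1. *Step* 1. Suppose that $\kappa(1-r)^2\ge b^{-3/4}$. Let $v^*=v_r(1+c_1b^{-3/4})$, with $c_1$ a small constant. By Lemma 2(i), the denominator of $\Phi_P(r,v)$ in (10) is positive for $0\le v<v_r$. It is at least $cb^{-3/4}$ for $v_r\le v\le v^*$, since there $v-r\ge1-r$.

By Pringsheim's theorem, the series $\Phi_P(r,v^*)$ converges, and its sum is at most $Cb^{3/4}$. Since $r\le1\le v^*$,

$$\mathbb E(a+1-S_n)_+\le n\,\mathbb P[S_n\le a]\le n\,r^{-a}(v^*)^{-b}F_P(r,v^*)\le Cb^3e^{-cb^{1/4}}\Lambda .$$

On the other hand, (12) and (13) give $\mathbb E(a+1-T_n)_+\ge\mathbb P[T_n=a]\ge c\Lambda$. By (8), $G_{ab}\ge0$ for large $b$.

3.2. *Step* 2. From now on $\kappa(1-r)^2<b^{-3/4}$. Consider the torus $u=re^{i\vartheta}$, $|v|=(1-1/b)v_r$. By (11),

$$|\Delta|\ge c(b^{-1}+r\vartheta^2).$$

Thus $|u-r|\le C|\Delta|^{1/2}$. The identity $(v-v_r)\beta(r)=v\beta(u)-1+v(\beta(r)-\beta(u))$ then gives $|v-v_r|\le C|\Delta|^{1/2}$.

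Where $|\Delta|$ is below a suitable constant, apply (10) and Lemma 2(ii). Elsewhere apply (9), noting that $|\alpha_0+\alpha_1u|\le C\kappa$. On the whole torus we obtain

$$\Big|G-(\alpha_0+\alpha_1u)\frac{\Phi_P}\Delta\Big|\le C\kappa\,|\Phi_P|\,(b^{-1}+r\vartheta^2)^{-1/2}+C|H| .$$

Since $ca\le br$,

$$\int_{-\pi}^\pi(b^{-1}+r\vartheta^2)^{-1/2}d\vartheta\le C\sqrt{b/(a+1)}\,\log b .$$

Cauchy's formula and Lemma 3 therefore give

$$G_{ab}\ge[u^av^b]\Big\{(\alpha_0+\alpha_1u)\frac{\Phi_P}\Delta\Big\}-C\kappa\Lambda\,b^{1/2}\log^2b.\tag{14}$$

3.3. *Step* 3. We show that for $j\in\{0,1\}$ with $j\le a$,

$$[u^{a-j}v^b]\,\frac{\Phi_P}\Delta\ge c\,b^{2/3}r^j\Lambda.\tag{15}$$

Write $\Phi_P=\sum_l\phi_l(u)v^l$. Put $s=1-b^{-2/3}$ and

$$Z_P(u)=\sum_{l=0}^bs^l\phi_l(u)\beta(u)^{b-l},$$

and define $Z_Q$ in the same way. All coefficients are nonnegative, so the left side of (15) is at least $[u^{a-j}]Z_P$. By (12) and (13), $[u^{a-j}]Z_Q\ge cb^{2/3}r^j\Lambda$. It remains to compare $Z_P$ and $Z_Q$ on the circle $u=re^{i\vartheta}$.

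For real $0\le v<v_r$, (10) gives $\Phi_P(r,v)\le\Phi_Q(r,v)\le C/(1-v/v_r)$. Taking $v=v_r(l+1)/(l+2)$, we find

$$|\phi_l(u)|\le\phi_l(r)\le C(l+1)\beta(r)^l,$$

and the same bound holds for $Q$. If $r\vartheta^2>b^{-3/4}$, this and (11) show that $|Z_P|$ and $|Z_Q|$ are at most $Cb^2e^{-cb^{1/4}}\beta(r)^b$.

Suppose instead that $r\vartheta^2\le b^{-3/4}$, and put $v=s/\beta(u)$. By (11), $|v|\le\sqrt s\,v_r$ for large $b$. Summing the terms with $l>b$ gives

$$|Z_P(u)-\beta(u)^b\Phi_P(u,v)|\le C\beta(r)^b/b,$$

and likewise for $Q$. We also have $|u-r|+|v-v_r|\le Cb^{-3/8}$ and $v_r-r\le C(1-r)$. Hence

$$|(u-v)^2h|\le C\kappa\big((1-r)^2+b^{-3/4}\big)\le Cb^{-3/4}.$$

Since $|\Delta|=|1-pu|(1-s)\ge cb^{-2/3}$, formula (10) yields $|\Phi_P-\Phi_Q|\le Cb^{4/3-3/4}=Cb^{7/12}$.

Thus on the whole circle,

$$|Z_P-Z_Q|\le C\beta(r)^b\big(b^{7/12}e^{-cbr\vartheta^2}+b^{-1}\big).$$

Integration gives $|[u^{a-j}](Z_P-Z_Q)|\le Cb^{7/12}r^j\Lambda$, and (15) follows because $7/12<2/3$.

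Finally, $\alpha_0+\alpha_1r=h(r,v_r)\ge c\kappa$. So (14) and (15) give

$$G_{ab}\ge\kappa\Lambda\big(cb^{2/3}-Cb^{1/2}\log^2b\big)\ge0$$

for large $b$. This proves Proposition 3. □

PROOF OF THEOREM 1. Inequality (2) follows from Theorem 2 under (A), and from Proposition 3 and (8) under (R). Proposition 1 then gives (3). The last assertion is Proposition 2. □

PROOF OF COROLLARY 1. We use the classical exact asymptotics for a fixed finite chain [Miller (1961); see also Kontoyiannis and Meyn (2003)]. For fixed $x\in(\mu,1)$ and $k=nx+O(1)$, they show that $\mathbb P[T_n\ge k]$ lies between two positive multiples of $n^{-1/2}e^{-nI(x)}$.

For large $n$, apply (3) with $k=\lfloor n(\mu+\varepsilon)\rfloor$ to get the upper bound. The chain $(Y_k)$ gives the lower bound. The finitely many remaining values of $n$ are absorbed in the constants. □

REMARK 2. Time-dependent functions cannot be allowed under (R). The chain that alternates between two states satisfies (R) with $\lambda=0$. If $f_k$ is the indicator of the state $k\bmod2$, then $\sum_kf_k(X_k)$ equals $0$ or $n$, each with probability $1/2$.

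**4. Comparisons.** Whenever (2) holds, we have for real $y>n\mu$

$$\mathbb P[S_n\ge y]\le\inf_{s<y}\frac{\mathbb E(T_n-s)_+}{y-s}\le\inf_{t>0}\mathbb Ee^{t(T_n-y)}\le e^{-nI(y/n)}.$$

The second inequality follows by taking $s=y-1/t$, and the third is the two-state calculation of León and Perron. So the first bound is never worse than (1). Corollary 1 shows that (1) is too large by a factor of exact order $\sqrt n$, under the original hypotheses and also without reversibility. Inequality (2) also gives the best bounds on $\mathbb E|S_n-n\mu|^d$ for every real $d\ge1$.

Fan, Jiang and Sun (2021) give the sub-Gaussian bound in (1) for general chains, under (A) for time-dependent functions and under (R) for a single function. Kachaiev (2026) gives a short proof of the first of these results. Theorem 2 is stronger when the functions, rescaled to $[0,1]$, have a common mean. Their result also permits unequal means, which Theorem 2 does not.

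The closest finite-sample comparison we know is that of Rao and Regev (2017). For walks on regular graphs satisfying (A), they bound each product moment by its two-state value. This yields (2) for integer powers and increasing exponentials, but not for the functions $(x-s)_+$ on which (3) rests.

Moulos and Anantharam (2019) obtain the rate function of the individual finite chain, with a constant prefactor that depends on the chain. The exact asymptotics used above contain the factor $n^{-1/2}$, but they also concern one fixed chain. In Corollary 1 the constants are uniform over all chains with the given gap.

For independent variables we may take $\lambda=0$, and (3) becomes the inequality of Bentkus. Some lower limit on $k$ is unavoidable when $\lambda>0$. To see this, take $P=Q$ and $f=(k/n)\mathbf 1_A$ with $\pi(A)=n\mu/k$, and let $\lambda\to1$. Then $\mathbb P[S_n\ge k]\to n\mu/k$, while $\mathbb P[T_n\ge k]\to\mu$. So (3) fails for $n\mu<k<n/e$ when $\lambda$ is close to $1$.

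## APPENDIX A

We prove Lemma 2. Since $K+K^*$ is positive semidefinite, $\|(K+K^*)\mathbf 1_A\|^2\le C\langle\mathbf 1_A,K\mathbf 1_A\rangle$. Hence

$$\|K^*\mathbf 1_A\|_r^2\le C\kappa_r,\qquad0\le r\le2.\tag{16}$$

On the real rectangle, $\tilde U$ is nonnegative and bounded, because $\lambda<q<1$. The operator $1+\tilde U^{1/2}K\tilde U^{1/2}$ has real part at least $1$. Therefore

$$\tilde R=\tilde U^{1/2}(1+\tilde U^{1/2}K\tilde U^{1/2})^{-1}\tilde U^{1/2}\quad\text{and}\quad(1+\tilde UK)^{-1}=1-\tilde RK$$

are bounded by $C$ there. By a Neumann series, they remain bounded and analytic on a fixed neighbourhood $\mathcal N$, on which also $c\le|N|\le C$.

The identity $\tilde R=\tilde U-\tilde U(K-K\tilde RK)\tilde U$ gives $|\langle x,\tilde Ry\rangle|\le C\|x\|_{|u|}\|y\|_{|u|}$. With (16), this proves the upper bound in (i).

At a real point with $u,v\ge0$, let $y=(1+\tilde UK)^{-1}\mathbf 1_A$. Then $\mathbf 1_A=y+\tilde UKy$, and

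$$Nh=\langle\mathbf 1_A,Ky\rangle=\langle y,Ky\rangle+\langle Ky,\tilde UKy\rangle\ge0 .$$

If $v\ge1$, the right side is at least $\langle y,Ky\rangle+\|Ky\|_u^2$. Since $\|\mathbf 1_A-y\|\le C\|Ky\|_u$, this quantity is at least $c\kappa_u$. This completes (i).

For (ii), put $\chi(u)=h(u,v_r)$. Within distance $\eta$ of the rectangle, Cauchy's estimates give $|\partial_vh|\le C\kappa_{|u|}$ and $|\chi''|\le C\kappa_1$. If $r=0$, take $\alpha_0=\chi(0)$ and $\alpha_1=0$.

Otherwise let $\sigma=(\chi(r)-\chi(0))/r$. Since $r\kappa_1\le\kappa_r$, we have $|\chi'(u)-\sigma|\le C\kappa_r$ for $u\in[0,r]$, and also for $|u|\le r$ with $|u-r|\le\eta$. By (i), for $0<\delta\le1$,

$$c\delta\kappa_1\le\chi(\delta)\le C\kappa_0+\delta\chi'(0)+C\delta^2\kappa_1 .$$

Taking $\delta$ to be a small constant gives $\chi'(0)\ge-C\kappa_0$, and hence $\sigma\ge-C\kappa_r$.

Now set $\alpha_1=\max(\sigma,0)$ and $\alpha_0=\chi(r)-\alpha_1r=\min\{\chi(0),\chi(r)\}\ge0$. Then $|\chi'(u)-\alpha_1|\le C\kappa_r$ in the region above. Together with the bound on $\partial_vh$, this proves (ii). □

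## APPENDIX B

We first prove Lemma 3. Write $P_{AB}=\mathbf 1_AP\mathbf 1_B$, and similarly for the other blocks. For an operator $L$ that preserves positivity, $|\langle\bar y,Ly\rangle|\le\langle|y|,L|y|\rangle$. By (R), the numerical radius of $P_{AA}$ is therefore at most $p$.

For $|u|\le1$, define

$$J=u(1-uP_{AA})^{-1}\mathbf 1_A,\qquad\mathcal P(u)=P_{BB}+P_{BA}JP_{AB}.$$

Then $\|J\|\le C|u|$. Splitting paths at their first and last visits to $B$ gives

$$R_P=J+(\mathbf 1_B+JP_{AB})\,v(1-v\mathcal P(u))^{-1}(\mathbf 1_B+P_{BA}J).\tag{17}$$

Let $r>0$. At $(u,v)=(r,v_r)$ we have $\bar\lambda\langle1,\tilde U1\rangle=1$. The Cauchy–Schwarz inequality then shows that for real $y$,

$$\langle y,Py\rangle\le\langle y,Qy\rangle\le r^{-1}\|\mathbf 1_Ay\|^2+\beta(r)\|\mathbf 1_By\|^2 .$$

Given $y$ on $B$, extend it to $A$ by $JP_{AB}y$, with $u=r$. Then $Py=y/r$ on $A$, and the last inequality reduces to $\langle y,\mathcal P(r)y\rangle\le\beta(r)\|y\|^2$ on $L^2(B)$. The case $r=0$ follows by continuity.

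The coefficients of $\mathcal P(u)$ preserve positivity, so $\mathcal P(u)$ has numerical radius at most $\beta(r)$ for all $|u|\le r$. This gives the absolute convergence. It also shows that $v\mapsto\langle\bar y,(1-v\mathcal P(u))^{-1}y\rangle$ has nonnegative real part on $|v|<v_r$, with value $\|y\|^2$ at the origin.

By the Herglotz representation, the average modulus of this function on $|v|=(1-1/b)v_r$ is at most $C\|y\|^2\log b$. Polarization and (17) bound the average of $|\langle x,R_Py\rangle|$ by $C\|x\|_r\|y\|_r\log b$. To finish, take $x=y=1$ for $\Phi_P$. For $H$, take $x=K^*\mathbf 1_A$ and $y=K\mathbf 1_A$, and use (16). □

We now prove Lemma 4. Let $\zeta$ have generating function $u\mapsto\beta(ru)/\beta(r)$. Its mean increases continuously from $0$ to $\mu/\bar\mu$ as $r$ runs through $[0,1]$. Choose $r$ so that $b\,\mathbb E\zeta=a$.

The formula for $\beta$ gives $\mathbb P[\zeta=0]\ge q$, $\mathbb P[\zeta=1]\ge cr$ and $\mathbb E\zeta^3\le Cr$. Hence the mean and variance of $\zeta$ lie between $cr$ and $Cr$. This yields $ca\le br\le Ca$ and (11).

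Let $\Sigma$ be the sum of $b$ independent copies of $\zeta$. Inequality (12) says that $\mathbb P[\Sigma=a-j]\ge c/\sqrt{a+1}$. The variance $\sigma^2$ of $\Sigma$ lies between $ca$ and $Ca$, and the third absolute central moments of the summands add up to at most $Ca$.

As $a\to\infty$, the characteristic function of $(\Sigma-a)/\sigma$ therefore tends to $e^{-x^2/2}$, uniformly in $b$. By (11), it is bounded by $e^{-cx^2}$ for $|x|\le\pi\sigma$. Fourier inversion gives $\sigma\,\mathbb P[\Sigma=a-j]\to(2\pi)^{-1/2}$, which proves (12) for large $a$. For bounded $a$ and large $b$,

$$\mathbb P[\Sigma=a-j]\ge\binom b{a-j}\,\mathbb P[\zeta=1]^{a-j}\,\mathbb P[\zeta=0]^b\ge c .\qquad\square$$
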